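# Unknotted Reeb orbits from the last holomorphic sphere on a path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioba and Wendl proved that if a contact 3-manifold has a Liouville cobordism to the standard 3-sphere, then every nondegenerate contact form on it has an unknotted Reeb orbit with self-linking number −1 and Conley–Zehnder index 2 or 3. We give a short proof that needs neither the intersection theory of punctured curves nor their local adjunction formula. The orbit is simple because an orbit of multiplicity $m$ can be glued in $m$ ways, while at most one sphere of square zero in a given class passes through a point.

## 1. Introduction

**Theorem** (Cioba–Wendl [CW, Theorem 1.1]). *Let $(M,\xi)$ be a closed contact 3-manifold. Suppose there is a Liouville cobordism with concave boundary $(M,\xi)$ and convex boundary $(S^3,\xi_{\rm std})$. Then every nondegenerate contact form $\alpha$ for $\xi$ has a simple closed Reeb orbit $\gamma$ bounding a smoothly embedded disc $D\subset M$ with*
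$$\mu_{CZ}(\gamma;D)\in\{2,3\},\qquad \operatorname{sl}(\gamma;D)=-1 .$$

**Previous work.** Hofer, Wysocki and Zehnder proved the case $M=S^3$ [HWZ3]. The only proof of the general case known to me is that of [CW]; see also [C]. Hryniewicz, Hutchings and Ramos [HHR] give a related cobordism argument for dynamically convex domains, where the index alone excludes multiply covered orbits.

In general, multiply covered orbits are the main difficulty. Cioba and Wendl follow holomorphic planes down a path in the cobordism. Using Siefring's intersection theory [S] and a new local adjunction formula, they classify the degenerations and show that breaking orbits are simple or are doubly covered bad orbits. They then glue to continue past the bad orbits.

**What is new.** We prove the same theorem by one extremal argument. The planes close up to disjoint embedded spheres. Go to the *supremum* of the points on the path that these spheres reach. There they break into two pieces along an orbit of some multiplicity $m$. Each of the $m$ ways of gluing the pieces gives spheres through all points just before the supremum, since there are none beyond it. Only one sphere passes through a point, so $m=1$.

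| In [CW] | Here |
|---|---|
| Intersection theory of punctured curves and buildings; punctured automatic transversality (§2.4) | Local positivity of intersections and classical facts on closed spheres |
| Analysis of Morse–Bott seed curves (§3.1) | The spheres $\mathbb{CP}^1\times\{c\}$ (Lemma 1) |
| Classification of degenerations into six types (§5) | An index count for a single limit (Lemma 2) |
| Local adjunction formula (§4) and continuation past bad orbits (§6) | The extremal argument (Lemma 3) |

Like [CW], we use the general theorems on asymptotics, generic transversality, compactness and gluing. Of gluing we need only the existence half. No result of [CW] is used, and we do not reprove the other theorems of that paper.

**Borrowed ideas.** The use of a path comes from [CW], who credit Niederkrüger. Our starting point was their observation that the two gluings at a doubly covered orbit must sweep out disjoint intervals of the path. Closing up planes to spheres goes back to Gromov [G] and McDuff [McD]. The winding estimates in Lemma 2 follow [HWZ3, HWZ4], and the estimate for covers there is a variant of one in [HN].

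## 2. Set-up and standard facts

Fix an irrational $\kappa\in(0,1)$. On the unit sphere $S^3\subset\mathbb C^2$, take the contact form
$$\alpha_+=\frac{\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)}{\pi(|z_1|^2+\kappa|z_2|^2)} .$$
Its Reeb flow $(e^{2\pi it}z_1,e^{2\pi i\kappa t}z_2)$ is nondegenerate. The unique shortest orbit is $\gamma_+=S^1\times\{0\}$. It has period 1, and Conley–Zehnder index 3 in a global trivialization of $\xi_{\rm std}$.

Let $(W,\lambda)$ be the cobordism. It is connected, since by Stokes' theorem each component meets the convex boundary. After attaching pieces of symplectizations and multiplying $\lambda$ and $\alpha$ by constants, we may assume $\lambda|_{S^3}=\alpha_+$ and $\lambda|_M=\alpha$. Let
$$\widehat W=\big((-\infty,0]\times M\big)\cup W\cup\big([0,\infty)\times S^3\big),$$
and let $\overline W$ be the compact manifold obtained by adding $\{-\infty\}\times M$ and $\{+\infty\}\times S^3$.

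An almost complex structure on a symplectization is *cylindrical* if it is $\mathbb R$-invariant, sends $\partial_r$ to the Reeb field, and restricts to a compatible complex structure on the contact planes. The map
$$(r,z)\mapsto(e^{2\pi r}z_1,\ e^{2\pi\kappa r}z_2)\tag{1}$$
identifies the positive end with the complement of the open unit ball in $\mathbb C^2$. Under it the standard structure $i$ is cylindrical for $\alpha_+$. We take $J$ on $\widehat W$ to equal $i$ on the positive end, to be $d\lambda$-compatible on $W$, and to be cylindrical on the negative end. The last part defines $J$ on $\mathbb R\times M$ as well.

A *curve* is a nonconstant connected $J$-holomorphic curve of finite energy, up to reparametrization. It is *simple* if it is somewhere injective. Every curve is a branched cover of a simple one [N].

Closed orbits may be multiply covered. Given a trivialization of $\xi$ along an orbit, write $\rho$ for its rotation number and $\mu$ for its Conley–Zehnder index. Then
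$$\mu=\lfloor\rho\rfloor+\lceil\rho\rceil,\qquad \rho(\gamma^d)=d\,\rho(\gamma),$$
where $\gamma^d$ has the pulled-back trivialization. By nondegeneracy, either $\rho$ is irrational, or $\rho\in\frac12\mathbb Z$ and $\mu=2\rho$.

We use the following five facts. For a curve $v$ in $\mathbb R\times M$, all quantities are computed in a trivialization of $v^*\xi$. We write $\chi$ for the Euler characteristic of the punctured domain, and $\sum_\pm$ for sums over positive or negative ends.

**(F1) Dimension four** ([MS, §2.6 and Appendix E], [McD], [HLS]). Two local branches of $J$-curves with different images have isolated intersections of positive index. These intersections therefore persist under small perturbations. A simple $J$-sphere homologous to an embedded $J$-sphere is embedded. An embedded $J$-sphere of self-intersection zero has a neighbourhood foliated by homologous $J$-spheres.

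**(F2) Asymptotics** ([HWZ1], [HWZ2, §§3, 5]). At an end asymptotic to an orbit of period $T$, the $\mathbb R$-coordinate is $Ts+O(1)$ in holomorphic coordinates $(s,t)\in\mathbb R\times\mathbb R/\mathbb Z$.

Suppose $v=(a,f)$ is a curve in $\mathbb R\times M$ that does not cover an orbit cylinder. Then $f$ approaches each asymptotic orbit in the direction of a nowhere zero section $e$ of $\xi$. The winding number $w$ of $e$ satisfies $w\le\lfloor\rho\rfloor$ at positive ends and $w\ge\lceil\rho\rceil$ at negative ends. Moreover
$$Z(v):=-\chi+\sum\nolimits_+w-\sum\nolimits_-w\ \ge 0,$$
and if $Z(v)=0$ then $f$ is an immersion transverse to the Reeb field.

At a positive end on a simple orbit $\gamma$, there are coordinates $(\vartheta,x)\in S^1\times\mathbb R^2$ near $\gamma$ with $\xi|_\gamma=0\oplus\mathbb R^2$, and coordinates $(s,\vartheta)$ on the end, such that
$$f(s,\vartheta)=\big(\vartheta,\ h(s)\,[\,e(\vartheta)+E(s,\vartheta)\,]\big).\tag{2}$$
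Here $h>0$, the ratio $h'/h$ has a negative limit, and $E\to0$ in $C^1$ as $s\to\infty$.

**(F3) Transversality** ([D], [W, Lectures 7–8]). For generic $J$ as above, which we now fix, all simple curves in $\mathbb R\times M$ and all simple curves in $\widehat W$ meeting $\operatorname{int}W$ are regular. They form countably many manifolds whose dimension is the Fredholm index. A marked point adds 2 to the dimension, and evaluation at it is smooth. In $\mathbb R\times M$,
$$\operatorname{ind}v=-\chi+\sum\nolimits_+\mu-\sum\nolimits_-\mu ,$$
and simple curves other than orbit cylinders have index at least 1.

**(F4) Compactness** ([BEHWZ]). Planes in $\widehat W$ asymptotic to $\gamma_+$ have bounded energy, by exactness. With one marked point, they lie in a compact metrizable space $\overline{\mathcal P}$ of stable genus zero buildings. A building has a main level in $\widehat W$, upper levels in $\mathbb R\times S^3$ and lower levels in $\mathbb R\times M$, together with matchings of the ends at its breaking orbits. Stability excludes upper or lower levels that consist only of unmarked trivial cylinders.

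Evaluation extends continuously to $\operatorname{ev}:\overline{\mathcal P}\to\overline W$, with lower levels projecting to $\{-\infty\}\times M$ and upper levels to $\{+\infty\}\times S^3$. The class of a building in $H_2(\overline W,\gamma_+)$ is locally constant. It determines the sum of the indices of the components.

By Stokes' theorem every nonconstant component has a positive end, and one marked point cannot stabilize a tree of constant bubbles. So there are no nodes or constant components, and the components form a tree in which each has exactly one positive end.

**(F5) Gluing** ([P, Theorem 3.31], for a cobordism and with no thickening). Let $u_0$ be a cylinder in $\widehat W$ with positive end $\gamma_+$ and negative end $\gamma$. Let $v$ be a plane in $\mathbb R\times M$ asymptotic to $\gamma$. Suppose both are simple and regular, and that one carries a marked point. Let $B$ be a small compact neighbourhood of $(u_0,v)$ in the product of their moduli spaces, the second taken modulo translation. For each matching of the two ends at $\gamma$ there is a continuous map
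$$G:[0,1]\times B\to\overline{\mathcal P}$$
such that $G(0,b)$ is the building $b$ with that matching, and $G(\sigma,b)$ is an unbroken marked plane in $\widehat W$ for $\sigma>0$.

The statement in [P] has no marked point. Adding one changes nothing, since near a marked building of this kind the map forgetting the point is a trivial disc bundle.

## 3. Proof of the theorem

### 3.1. At most one plane through a point

The lines $\{z_2=c\}$ with $|c|>1$ lie in the positive end. They are planes asymptotic to $\gamma_+$, of index $\mu(\gamma_+)-1=2$, and they represent a single class $A\in H_2(\overline W,\gamma_+)$. Let $\mathcal M$ be the set of planes in $\widehat W$ asymptotic to $\gamma_+$ in class $A$. Let $\Omega\subset\widehat W$ be the union of their images.

**Lemma 1.** *The planes in $\mathcal M$ are embedded and pairwise disjoint, and $\Omega$ is open.*

*Proof.* Using $\mathbb C^2\subset\mathbb{CP}^1\times\mathbb C$, add the divisor $\Sigma=\{\infty\}\times\mathbb C$ to the positive end. This gives an almost complex manifold $X=\widehat W\cup\Sigma$. Up to homotopy, $X$ is $W$ with a disc attached along $\gamma_+$, so $H_2(X)=H_2(\overline W,\gamma_+)$. The class $A$ is represented by the embedded sphere $\mathbb{CP}^1\times\{2\}$. Hence $A\cdot A=0$ and $A\cdot\Sigma=1$.

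Let $u\in\mathcal M$. For large $|\zeta|$ we can write $u(\zeta)=(z_1(\zeta),z_2(\zeta))$ with holomorphic entries. By (1) and (F2), $|z_1|$ is comparable to $|\zeta|$ and $|z_2|=O(|\zeta|^\kappa)$. So at $\infty$ the function $z_1$ has a simple pole and $z_2$ has a removable singularity. Thus $u$ extends to a sphere in $X$ of class $A$, which is simple because $A\cdot\Sigma=1$.

Conversely, a $J$-sphere in class $A$ meets $\Sigma$ exactly once, transversely. Deleting that point gives a plane in $\mathcal M$. All three claims now follow from (F1). ∎

### 3.2. The last point on a path

Choose an embedded arc in $\overline W$ from the region $\{|z_2|>1\}\subset\Omega$ to $\{-\infty\}\times M$. Thicken it to a tube $[0,1]\times\mathbb R^3$ with coordinates $(t,y)$. We arrange that $\{0\}\times\mathbb R^3\subset\Omega$ and that the tube meets $\partial\overline W$ exactly in $\{1\}\times\mathbb R^3$.

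Consider the manifolds of marked simple curves in (F3), taking those in $\mathbb R\times M$ modulo translation. On each, $y\circ\operatorname{ev}$ is a smooth map to $\mathbb R^3$, defined on the open set $\operatorname{ev}^{-1}((0,1]\times\mathbb R^3)$. By Sard's theorem, after translating $y$ we may assume that **$0$ is a regular value of all these maps**. Put $\ell(t)=(t,0)$. Counting dimensions gives:

**(T1)** A simple curve in $\widehat W$ that meets $\operatorname{int}W$ and $\ell((0,1))$ has index at least 1.

**(T2)** A simple curve in $\mathbb R\times M$ whose projection to $\{-\infty\}\times M$ contains $\ell(1)$ has index at least 2.

Now define
$$I=\{t\in[0,1):\ell(t)\in\Omega\},\qquad t_*=\sup I .$$
The set $I$ contains $0$ and is open in $[0,1)$ by Lemma 1. So $0<t_*\le1$, and
$$t<t_*\quad\text{for every }t\in I.\tag{3}$$
Choose $t_k\in I$ with $t_k\to t_*$, and planes $u_k\in\mathcal M$ marked at $\ell(t_k)$. A subsequence converges to a building $\mathbf u\in\overline{\mathcal P}$ of class $A$ with $\operatorname{ev}(\mathbf u)=\ell(t_*)$.

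### 3.3. The limit has two pieces

**Lemma 2.** *The building $\mathbf u$ consists of a simple cylinder $u_0$ in $\widehat W$ and a simple plane $v$ in $\mathbb R\times M$, joined along an orbit $\gamma$. We have $Z(v)=0$, and one of the following holds, with $\mu(\gamma)$ computed in a trivialization over $v$:*

- *$t_*<1$, the marked point is on $u_0$, $\ \mu(\gamma)=2$, and $\operatorname{ind}u_0=\operatorname{ind}v=1$;*
- *$t_*=1$, the marked point is on $v$, $\ \mu(\gamma)=3$, $\ \operatorname{ind}u_0=0$ and $\operatorname{ind}v=2$.*

*Proof.* **The main level.** The marked point lies in the main level if $t_*<1$, and in a lower level if $t_*=1$. Since $\gamma_+$ is the shortest orbit, the highest upper level, if there were one, would be a trivial cylinder or would have no negative end. The first violates stability, and the second leaves no component for the marked point. So there are no upper levels.

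The main level is therefore a single curve $u_0$, which is simple because $\gamma_+$ is. It has a negative end, since otherwise $t_*\in I$. Hence it meets $\operatorname{int}W$, and $\operatorname{ind}u_0\ge0$.

**The lower levels.** The part of $\mathbf u$ below each negative end of $u_0$ projects to a map of a disc into $M$. Trivialize $\xi$ over these discs. A lower component $v$ with positive end $\gamma$ and negative ends $\gamma_1,\dots,\gamma_n$ has $\chi=1-n$, so
$$\operatorname{ind}v=(\mu(\gamma)-1)-\sum_i(\mu(\gamma_i)-1).\tag{4}$$
The total index is 2. Summing (4) over the lower components gives
$$0\le\operatorname{ind}u_0=2-\sum_{\text{negative ends of }u_0}(\mu-1).\tag{5}$$

If $v$ covers an orbit cylinder, then $n\ge1$ and
$$\rho(\gamma)=\sum_i\rho(\gamma_i).\tag{6}$$
This is clear in a trivialization pulled back from the simple orbit, and the difference of the two sides does not depend on the trivialization of $v^*\xi$. If $v$ does not cover an orbit cylinder, (F2) gives
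$$\lfloor\rho(\gamma)\rfloor-1\ \ge\ Z(v)+\sum_i\big(\lceil\rho(\gamma_i)\rceil-1\big).\tag{7}$$

By induction from the bottom, (6) and (7) show that every breaking orbit has $\rho\ge1$, that is, $\mu\ge2$. By (5) the negative ends of $u_0$ then have $\mu\le3$, that is, $\rho<2$. By induction from the top, (6) and (7) now show that every breaking orbit has $1\le\rho<2$, and that every lower component is of one of two kinds:

- **(a)** a cover of an orbit cylinder with $n=1$, hence a trivial cylinder;
- **(b)** a curve not covering an orbit cylinder, with $Z=0$ and with $\rho=1$, $\mu=2$ at every negative end.

**Choice of $v$.** If $t_*<1$, then $\operatorname{ind}u_0\ge1$ by (T1). By (5), $u_0$ has index 1 and exactly one negative end, which has $\mu=2$. Let $v$ be the component attached there. It has kind (b), by stability. If $t_*=1$, let $v$ be the component carrying the marked point. It has kind (b), by (T2).

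Let $\gamma$ be the positive end of $v$, and put $\varepsilon=\mu(\gamma)-2\in\{0,1\}$. Write $v$ as a $d$-fold cover of a simple curve $\bar v$. In both cases $\operatorname{ind}\bar v\ge1+\varepsilon$, by (F3) and (T2) respectively.

**The curve $v$ is a simple plane.** We claim that
$$\operatorname{ind}v-\varepsilon\ \ge\ d\,(\operatorname{ind}\bar v-\varepsilon).\tag{8}$$
To check this, compute both indices using a trivialization of $\bar v^*\xi$ and its pullback, and compare terms.

- By Riemann–Hurwitz, $-\chi(v)\ge-d\,\chi(\bar v)$.
- The negative ends of $v$ have integer rotation numbers. So $\mu=2\rho$ at all negative ends of $v$ and $\bar v$, and $\sum_-\mu$ is multiplied exactly by $d$.
- At the positive end $\gamma=\bar\gamma^{\,d}$ we have $\mu(\gamma)-\varepsilon\ge d(\mu(\bar\gamma)-\varepsilon)$. For $\varepsilon=0$ this is an equality, as at the negative ends. For $\varepsilon=1$ neither rotation number is an integer, and it reads $2\lfloor d\rho(\bar\gamma)\rfloor\ge2d\lfloor\rho(\bar\gamma)\rfloor$.

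This proves (8). By (4) and (b), its left side equals $1-n$. Its right side is at least $d$. Hence $n=0$ and $d=1$, so $v$ is a simple plane of index $1+\varepsilon$. This finishes the case $t_*<1$.

If $t_*=1$, then (T2) forces $\varepsilon=1$, so $\mu(\gamma)=3$. Such an orbit is not a negative end of a component of kind (b). Thus only trivial cylinders lie between $v$ and $u_0$. By (5), $u_0$ has index 0 and no other negative end. Stability then excludes the trivial cylinders. ∎

### 3.4. The orbit is simple

We use Browder's form of the Brouwer fixed point theorem [B]: *if $B$ is a closed Euclidean ball and $\phi:[0,1]\times B\to B$ is continuous, then $\{(\sigma,b):\phi(\sigma,b)=b\}$ has a connected subset meeting both $\{0\}\times B$ and $\{1\}\times B$.*

**Lemma 3.** *The orbit $\gamma$ is simple.*

*Proof.* Suppose $\gamma$ has multiplicity $m\ge2$. At $\gamma$, the circles at infinity of $u_0$ and $v$ both cover the underlying simple orbit $m$ times. They can therefore be matched in $m$ ways. The resulting buildings are distinct points of $\overline{\mathcal P}$, because $u_0$ and $v$ are simple and so have no automorphisms. (No nonzero translation preserves $v$, since its $\mathbb R$-coordinate has a minimum.)

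All these buildings have class $A$. Indeed, let $K$ be the circle $\{-\infty\}\times\gamma$. Their classes have the same image $[u_0]+[v]$ in $H_2(\overline W,\gamma_+\cup K)$, and $H_2(\overline W,\gamma_+)$ injects into this group because $H_2(K)=0$.

Take two of the buildings. Choose disjoint neighbourhoods $U_1,U_2\subset\overline{\mathcal P}$ of them, on which the class is $A$ and $\operatorname{ev}$ takes values in the tube. Let $G_1,G_2$ be the gluing maps from (F5).

In both cases of Lemma 2, the moduli space of the unmarked piece has dimension 0 and that of the marked piece has dimension 3, with $v$ taken modulo translation. Since $0$ is a regular value, $y\circ\operatorname{ev}$ is a chart on their product near $(u_0,v)$. So we may take $B$ to be a small closed ball about $0\in\mathbb R^3$, with
$$y(\operatorname{ev}G_j(0,b))=b,\qquad \operatorname{ev}G_j(0,0)=\ell(t_*).$$
The map
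$$\phi_j(\sigma,b)=b-y(\operatorname{ev}G_j(\sigma,b))$$
vanishes at $\sigma=0$. After shrinking $B$, and then shrinking and rescaling the $\sigma$-interval, we may assume that $G_j$ takes values in $U_j$ and $\phi_j$ takes values in $B$.

Browder's theorem gives a connected set $C_j\subset[0,1]\times B$, meeting $\sigma=0$ and $\sigma=1$, on which $\operatorname{ev}G_j$ lies on the path $\ell$. Consider the $t$-coordinate of $\operatorname{ev}G_j$ on $C_j$.

- The only point of $C_j$ with $\sigma=0$ is $(0,0)$. There $t=t_*$.
- At every other point of $C_j$, the value of $G_j$ is a marked plane of $\mathcal M$. There $t\in I$, so $t<t_*$ by (3).

Since $C_j$ is connected, for every $t<t_*$ close enough to $t_*$ the set $U_j$ contains a plane of $\mathcal M$ marked at $\ell(t)$. This holds for both $j=1$ and $j=2$. But by Lemma 1 there is at most one such marked plane, and $U_1\cap U_2=\emptyset$. This is a contradiction. ∎

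### 3.5. The disc

The remaining step is a standard argument from [HWZ2], which we include for completeness. Write $v=(a,f):\mathbb C\to\mathbb R\times M$. The function $a$ is proper and bounded below. Since $Z(v)=0$, the map $f$ is an immersion transverse to the Reeb field, and its asymptotic direction $e$ has winding number $w=1$.

As $\gamma$ is simple, formula (2) applies. On some end $\{s\ge s_0\}$ the distance $|x|=h\,|e+E|$ is positive and has negative $s$-derivative. So $f$ is injective on that end.

**Lemma 4.** *The map $f$ is injective and its image misses $\gamma$.*

*Proof.* Put
$$S=\{a(z)-a(z'):\ z\ne z',\ f(z)=f(z')\}\subset\mathbb R .$$

First, $0\notin S$. Translates of parts of the planes $u_k$ converge to $v$ on compact sets. By (F1), a double point of the simple curve $v$ would give a double point of $u_k$ for large $k$, contrary to Lemma 1.

Second, $S$ is open. A number $c\ne0$ lies in $S$ exactly when $v$ meets its translate by $c$. These two curves have different images, since their minimum heights differ. So their intersections persist, by (F1).

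Third, $S$ is closed. Suppose $z_k\ne z_k'$, $f(z_k)=f(z_k')$ and $a(z_k)-a(z_k')\to c$. If one sequence tended to infinity along a subsequence, so would the other, contradicting injectivity on the end. So we may assume both converge. Their limits differ because $f$ is an immersion, and thus $c\in S$.

Hence $S=\emptyset$ and $f$ is injective.

Finally, suppose $f(z)\in\gamma$. Then $\gamma$ crosses the image of a small disc about $z$ transversely. The loops $f(s,\cdot)$ converge to $\gamma$, so they also meet this image for large $s$. This contradicts injectivity. ∎

To obtain a disc that is smooth up to the boundary, replace $E$ in (2) by $\beta(s-s_1)E$. Here $\beta$ is a fixed cutoff function, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. For large $s_1$, the function $|x|$ is still positive with negative $s$-derivative on $\{s\ge s_0\}$. Also, the modified part lies in a tube about $\gamma$ so thin that it misses the compact set $f(\mathbb C\setminus\{s>s_0\})$. So the modified map is still an injective immersion missing $\gamma$.

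With $h$ as a collar coordinate, this map is $(h,\vartheta)\mapsto(\vartheta,h\,e(\vartheta))$ near $h=0$. It therefore extends to a smooth embedding of a closed disc $D$ with $\partial D=\gamma$.

The modification is a homotopy relative to $\gamma$, so $D$ and $v$ induce the same trivialization of $\xi$ along $\gamma$. Lemma 2 gives $\mu_{CZ}(\gamma;D)\in\{2,3\}$.

The section $e$ is tangent to $D$ along $\gamma$, so it defines the Seifert framing. It winds $w=1$ times relative to a nowhere zero section of $\xi|_D$. That section therefore winds $-1$ times relative to the Seifert framing, which says that $\operatorname{sl}(\gamma;D)=-1$. This proves the theorem. ∎
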